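\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rb}{\bar\rho}
\newcommand{\tb}{\bar\theta}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Expanding Viscous Radiation Gaseous Stars without Symmetry:\\ Stability and the Escape Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the homogeneously expanding solutions of the vacuum free boundary problem for a self-gravitating gas with constant shear viscosity and no bulk viscosity. We prove that every linearly expanding solution, in both the isentropic and the thermodynamic model, is nonlinearly stable under three-dimensional perturbations. The results of X.~Liu (arXiv:1710.06527) require spherical symmetry and restrict the parameters of the expansion. Near each self-similarly expanding solution we construct a real-analytic hypersurface of data whose solutions expand like $t^{2/3}$. On one side of it the star expands linearly, and on the other side the expansion reverses in finite time. The perturbations may carry vorticity and angular momentum, and no compatibility condition is imposed.
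\end{abstract}

\noindent{\bf MSC class:} 35B35, 35Q30, 35Q85, 35R35, 76N10

\tableofcontents

\section{Introduction}

Let a self-gravitating viscous gas with density $\rho$, velocity $\vec u$ and pressure $p$ occupy a bounded domain $\Omega(t)\subset\mathbb R^3$ surrounded by vacuum. Its motion obeys
\begin{equation}\label{NSP}
\begin{cases}
\partial_t\rho+\dv(\rho\vec u)=0&\text{in }\Omega(t),\\
\rho(\partial_t+\vec u\cdot\nabla)\vec u+\nabla p+\rho\nabla\psi=\dv\mathbb S&\text{in }\Omega(t),\\
\Delta\psi=\rho,\quad\psi(\infty)=0&\text{in }\mathbb R^3,\\
(p\,\mathbb I_3-\mathbb S)\vec n=0&\text{on }\partial\Omega(t),
\end{cases}
\end{equation}
and the boundary moves with the gas. We use the viscous tensor of a monatomic gas,
\[
\mathbb S=2\mu D\vec u,\qquad D\vec u:=\tfrac12(\nabla\vec u+\nabla\vec u^\top)-\tfrac13\dv\vec u\,\mathbb I_3,\qquad\mu>0\text{ constant}.
\]
In the {\bf isentropic model}, $p=\rho^{4/3}$. In the {\bf thermodynamic model}, $p=K\rho\theta$ and the temperature satisfies
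\begin{equation}\label{heat}
3K\rho(\partial_t+\vec u\cdot\nabla)\theta+p\dv\vec u-\Delta\theta=\epsilon\rho+\mathbb S:\nabla\vec u\ \text{ in }\Omega(t),\qquad\theta=0\ \text{ on }\partial\Omega(t).
\end{equation}
Here $K,\epsilon>0$ are constants. The specific heat is $3K$, the value for which expanding configurations exist \cite{Liu}.

The homogeneous solutions of the inviscid isentropic model go back to Goldreich and Weber \cite{GW}; see also \cite{FL}. Had\v zi\'c and Jang \cite{HJ} studied the radial stability of the expanding ones. Had\v zi\'c, Jang and Lam \cite{HJL} removed the symmetry. They proved that the linearly expanding solutions are stable, and that the self-similar ones are stable in codimension one, modulo Galilean motions, among irrotational flows.

For viscous flows without symmetry, local solutions of the vacuum free boundary problem were constructed in \cite{LY,GWW}. The global stability results for viscous stars that we know of are radial. Luo, Xin and Zeng \cite{LXZ} treated the Lane--Emden stars. The closest work to ours is that of Liu \cite{Liu} on the two models above. For radial perturbations, he showed that the self-similar expansion is unstable, and that the linear expansion is stable if $\delta>-a_0a_1^2/8$ (isentropic model) or if $a_1$ is large (thermodynamic model); the parameters are recalled below. Recently Cao \cite{Cao} proved radial stability of the linear expansion for density-dependent viscosity, with $\delta$ above a small negative constant. Hu, Xin and Yuan \cite{HXY} constructed radial expanding flows with degenerate viscosity and no gravity.

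This paper treats the two models of \cite{Liu} without symmetry and for all expansion parameters. It also decides the case left open in \cite[Section 3]{Liu}, that of inhomogeneous perturbations of the self-similar solution with positive energy.

\subsection{The expanding configurations}\label{sec:config}

Let $B=\{|x|<R_0\}$. In a homogeneous solution the particle labelled $x\in B$ is at $\alpha(t)x$, with density $\alpha^{-3}\rb(x)$ and temperature $\alpha^{-1}\tb(x)$. The tensor $\mathbb S$ vanishes on such motions. The equations reduce to
\begin{gather}
\alpha^2\alpha''=\delta,\qquad\alpha(0)=a_0>0,\quad\alpha'(0)=a_1,\label{alpha}\\
\nabla\bar p+\rb\nabla\bar\psi+\delta\rb x=0,\qquad\Delta\bar\psi=\rb,\label{profile}
\end{gather}
and, in the thermodynamic model, $-\Delta\tb=\epsilon\rb$. Throughout the paper we fix one of the following profiles.

\subsubsection*{The isentropic model}
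Here $\bar p=\rb^{4/3}$. The function $W=\rb^{1/3}$ is radial, smooth on $\overline B$, positive in $B$ and zero on $\partial B$, and
\begin{equation}\label{LE}
\Delta W+\tfrac14W^3+\tfrac34\delta=0 .
\end{equation}
Such profiles exist for all $\delta$ above a negative constant \cite{FL,HJ}. For $\delta<0$ put $b=\sqrt{2|\delta|}$ and $a_1^*=ba_0^{-1/2}$. The solution is {\bf linearly expanding}, meaning that $\alpha(t)/t$ has a positive limit, exactly when
\begin{equation}\label{linear}
\delta>0;\qquad\text{or}\quad\delta=0,\ a_1>0;\qquad\text{or}\quad\delta<0,\ a_1>a_1^*.
\end{equation}
For $\delta<0$ and $a_1=a_1^*$ it is {\bf self-similarly expanding}, with
\[
\alpha=\alpha_*(t):=\bigl(a_0^{3/2}+\tfrac32bt\bigr)^{2/3}.
\]

\subsubsection*{The thermodynamic model}
Here $\delta=0$, $\bar p=K\rb\tb$ and $\alpha=a_0+a_1t$. For $1/6<\epsilon K<1$ there are radial profiles $\rb,\tb$ that are positive in $B$ and zero on $\partial B$ \cite{LiuModel,Liu}. They satisfy $\tb\in C^2(\overline B)$, $\tb\simeq R_0-|x|$, and $\rb$ is a constant multiple of $\tb^{(1-\epsilon K)/(\epsilon K)}$. Thus, in both models,
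\begin{equation}\label{profilebounds}
\bar p\in W^{1,\infty}(B),\qquad\rb+(R_0-|x|)|\nabla\rb|\le C .
\end{equation}

\subsection{Main results}

We describe the gas by its flow map $\eta(t):B\to\Omega(t)$, with $\eta_t=\vec u\circ\eta$ and $\rho\circ\eta=\rb/\det\nabla\eta$. The temperature is regarded as a function on $B$. The data are $(\eta,\eta_t,\theta)|_{t=0}=(\eta_0,\eta_1,\theta_0)$. Strong solutions are defined in Section \ref{sec:strong}. In the isentropic model the energy is $E=\int_{\Omega(t)}(\frac12\rho|\vec u|^2+3\rho^{4/3}+\frac12\rho\psi)$.

After a translation and a Galilean transformation, any datum near $(a_0x,a_1^*x)$ can be written uniquely as
\begin{equation}\label{data}
\eta_0=a_0\xi_0,\quad\eta_1=a_1\xi_0+v_0,\qquad\int_B\rb\,\xi_0=\int_B\rb\,v_0=0,\quad\int_B\rb\,\xi_0\cdot v_0=0 .
\end{equation}

\begin{thm}[Isentropic model: the escape velocity]\label{thm1}
Let $\delta<0$ and $a_0>0$. There are constants $\varepsilon_0,\varepsilon_1,C>0$ with $C\varepsilon_0<\varepsilon_1$ and a real-analytic function $a_1^\sharp(\xi_0,v_0)$ with the following properties. For data \eqref{data} with
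\[
\cE_0:=\|\xi_0-\id\|_{W^{2,4}}+\|v_0\|_{H^1}<\varepsilon_0,\qquad|a_1-a_1^*|<\varepsilon_1,
\]
we have $|a_1^\sharp-a_1^*|\le C\cE_0$, and there is a unique strong solution, which behaves as follows.
\begin{enumerate}
\item If $a_1=a_1^\sharp$, it is global and $\sup_t\|\eta/\alpha_*-\id\|_{W^{2,4}}\le C\cE_0$. As $t\to\infty$, $\eta/\alpha_*$ converges in $W^{2,4}$ and $E\to0$.
\item If $a_1>a_1^\sharp$, it is global and $\eta/t\to c\,\xi_\infty$ in $W^{2,4}$, where $c>0$ and $\|\xi_\infty-\id\|_{W^{2,4}}\le C\cE_0$.
\item If $a_1<a_1^\sharp$, it exists at least up to a finite time at which $E<0$ and $\frac{d}{dt}\int_B\rb|\eta|^2<0$.
\end{enumerate}
\end{thm}

\begin{thm}[Isentropic model: linear expansion]\label{thm2}
Let $\alpha$ solve \eqref{alpha} with any parameters satisfying \eqref{linear}. There are $\varepsilon_0,C>0$ such that, if
\[
\cE_0:=\|\eta_0-a_0x\|_{W^{2,4}}+\|\eta_1-a_1x\|_{H^1}<\varepsilon_0,
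\]
then there is a unique global strong solution, and $\sup_t\|\eta/\alpha-\id\|_{W^{2,4}}\le C\cE_0$. Moreover, there is $\xi_\infty\in W^{2,4}$ such that for $t\ge1$
\begin{equation}\label{rates}
\begin{gathered}
\|\eta/\alpha-\xi_\infty\|_{W^{2,4}}+\|\eta_t-\alpha'\xi_\infty\|_{H^1}\le C\cE_0\,t^{-1}\log(1+t),\\
\|(D\vec u)\circ\eta\|_{L^2(B)}\le C\cE_0\,t^{-4}.
\end{gathered}
\end{equation}
\end{thm}

\begin{thm}[Thermodynamic model: linear expansion]\label{thm3}
Let $\alpha=a_0+a_1t$ with any $a_0,a_1>0$. Theorem \ref{thm2} holds for the thermodynamic model once $\|\rb^{1/2}(a_0\theta_0-\tb)\|_{L^2}$ is added to $\cE_0$. In addition,
\[
\sup_t\|\rb^{1/2}(\alpha\theta-\tb)\|_{L^2}\le C\cE_0,\qquad\|\alpha\theta-\theta_\infty\circ\xi_\infty\|_{H^1}\le C\cE_0\,t^{-1}\log(1+t)\quad(t\ge1).
\]
Here $\theta_\infty\in H^1_0(\xi_\infty(B))$ solves $-\Delta\theta_\infty=\epsilon\rho_\infty$, where $\rho_\infty\circ\xi_\infty=\rb/\det\nabla\xi_\infty$. If $\theta_0\ge0$, then $\theta\ge0$.
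\end{thm}

\begin{rmk}
Since $W^{2,4}\subset C^{1,1/4}$, the free surface stays embedded, and the density keeps the boundary behavior of $\rb$. As in \cite{Liu}, the perturbations preserve the total mass. Our assumptions on $\eta_1$ and $\theta_0$ are weaker than those in \cite{Liu}, while we need $\nabla^2\eta_0\in L^4$ in place of $L^2$ near the boundary. In case 3 of Theorem \ref{thm1} we do not claim that the star collapses to a point.
\end{rmk}

\section{Lagrangian Formulations}

\subsection{The equations and their strong solutions}\label{sec:strong}

Function spaces and spatial integrals are over $B$ unless stated otherwise. We write
\[
X=W^{2,4},\qquad H=L^2(\rb\,dx),\qquad(f,g)=\int\rb\,f\cdot g\,dx .
\]
For a map $\xi$ let $J_\xi=\det\nabla\xi$ and $\nabla_\xi w=\nabla w(\nabla\xi)^{-1}$. Let $\dv_\xi w$ and $D_\xi w$ be the trace and the trace-free symmetric part of $\nabla_\xi w$. Define
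\begin{gather*}
\langle A_\xi w,\phi\rangle=2\mu\int J_\xi\,D_\xi w:D_\xi\phi\quad(\phi\in H^1),\qquad
\langle L_\xi\zeta,\phi\rangle=\int J_\xi\,\nabla_\xi\zeta\cdot\nabla_\xi\phi\quad(\phi\in H^1_0),\\
g_\xi(x)=\frac1{4\pi}\int\rb(x')\frac{\xi(x)-\xi(x')}{|\xi(x)-\xi(x')|^3}\,dx',
\end{gather*}
and put $A=A_{\id}$, $L=L_{\id}=-\Delta$. Pulling back \eqref{NSP} and \eqref{heat} gives
\begin{equation}\label{lag}
\begin{gathered}
(\eta_{tt},\phi)+\langle A_\eta\eta_t,\phi\rangle=\int J_\eta\,p\dv_\eta\phi-(g_\eta,\phi)\qquad\text{for all }\phi\in H^1,\\
3K\rb\theta_t+K\rb\theta\dv_\eta\eta_t+L_\eta\theta=\epsilon\rb+2\mu J_\eta\,D_\eta\eta_t:D_\eta\eta_t,
\end{gathered}
\end{equation}
with $p=(\rb/J_\eta)^{4/3}$ or $p=K\rb\theta/J_\eta$. The first line contains the stress-free boundary condition. For the isentropic model, all temperature variables and equations below are to be omitted.

On a time interval $(0,T)$ with variable $\sigma$, set $[f]_{a,\mathcal Z}=\|\sigma^af\|_{L^2(0,T;\mathcal Z)}$. Fix $\nu=7/16$. Let $\EE_1,\EE_2$ be the subspaces of $C([0,T];H)$ with the norms
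\begin{align*}
\|w\|_{\EE_1}&=\sup\|w\|_H+[w]_{-\nu,H^1}+[w_\sigma]_{1-\nu,H^1}+[w_\sigma]_{1/2-\nu,H}+[w]_{\nu,X},\\
\|\zeta\|_{\EE_2}&=\sup\|\zeta\|_H+[\zeta]_{0,H^1_0}+[\zeta_\sigma]_{1,H^1_0}+[\zeta_\sigma]_{1/2,H}+[\zeta]_{1/2,H^2},
\end{align*}
and let $\EE=\EE_1\times\EE_2$. Since $\nu<1/2$, we have $\EE_1\subset L^1(0,T;X)$. A {\bf strong solution} is a solution of \eqref{lag} such that $\eta$ is continuous in $X$, each $\eta(t)$ is an embedding of $\overline B$ with $J_\eta>0$, and $(\eta_t,\theta)\in\EE$ on every compact interval $[0,t_1]$ of its lifespan.

\subsection{The perturbation variables and the viscous time}

For any positive $C^2$ function $\alpha(t)$, set
\begin{equation}\label{variables}
\sigma=\int_0^t\alpha\,dt',\qquad\xi=\frac\eta\alpha,\qquad w=\alpha^2\xi_t=\alpha\eta_t-\alpha'\eta,\qquad\zeta=\alpha\theta-\tb .
\end{equation}
This change of variables preserves the class $\EE$. We have $\eta_{tt}=\alpha''\xi+w_\sigma$, $A_\eta=\alpha A_\xi$, $L_\eta=\alpha L_\xi$ and $g_\eta=\alpha^{-2}g_\xi$. Since $D_\xi\xi=0$, we also have
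\[
A_\eta\eta_t=A_\xi w,\qquad D_\eta\eta_t=\alpha^{-2}D_\xi w,\qquad\dv_\eta\eta_t=3\alpha'/\alpha+\alpha^{-2}\dv_\xi w .
\]
Let $p_\xi=\bar pJ_\xi^{-1/3}$ in the isentropic model and $p_\xi=\bar p$ in the thermodynamic model, and define
\[
\langle G(\xi),\phi\rangle=\int p_\xi\dv_\xi\phi-(g_\xi+\delta\xi,\phi),\qquad\langle C_\xi\zeta,\phi\rangle=K\int\rb\,\zeta\dv_\xi\phi .
\]
Equation \eqref{profile} says that $G(\id)=0$. We use two choices of $\alpha$, indexed by $\chi\in\{0,1\}$:
\begin{equation}\label{choice}
\alpha^2\alpha''=\delta+\chi\cR,\qquad\cR:=\frac{\langle G(\xi),\xi\rangle+\alpha^{-1}(w,w)}{(\xi,\xi)} .
\end{equation}
The choice $\chi=1$ is used only in the isentropic model. When \eqref{choice} holds, \eqref{lag} is equivalent to
\begin{equation}\label{S}
\begin{cases}
\xi_\sigma=c_1w,\\
\rb w_\sigma+A_\xi w=c_2\bigl(G(\xi)+C_\xi\zeta\bigr)-\chi\,\dfrac{c_2\langle G(\xi),\xi\rangle+c_1(w,w)}{(\xi,\xi)}\,\rb\xi,\\[2mm]
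3K\rb\zeta_\sigma+L_\xi(\tb+\zeta)=\epsilon\rb-c_1K\rb(\tb+\zeta)\dv_\xi w+2\mu c_3J_\xi\,D_\xi w:D_\xi w,
\end{cases}
\end{equation}
with
\begin{equation}\label{c}
c=(c_1,c_2,c_3)=(\alpha^{-3},\alpha^{-2},\alpha^{-1}).
\end{equation}

\subsection{Comments and methodology}

Dividing the flow map by $\alpha$ is the starting point of \cite{HJ,Liu}. We depart from those works in the choice of $\sigma$ and $w$. In these variables $\alpha$ disappears from both parabolic operators. The terms that move $\xi$ or force $w$ have relative size $h=\alpha^{-5/2}$, as one sees by rescaling $w$ by $\alpha^{1/2}$. We therefore solve \eqref{S} on $\sigma$-intervals of fixed length and iterate. Each step damps the temperature perturbation and the whole velocity except for ten conformal modes, and these modes satisfy exact moment identities.

For linear expansion, $h\simeq\sigma^{-5/4}$ is integrable and Gr\"onwall's inequality suffices. For self-similar expansion, $h\simeq\sigma^{-1}$ and the ten modes must be examined. Six are controlled by conservation of momentum and angular momentum. The three special conformal modes are damped oscillators. The dilation is the only unstable mode. We isolate it by separating size from shape, much as in McGehee's coordinates \cite{McG}, and treat it by the Lyapunov--Perron method. The use of time weights to avoid compatibility conditions is familiar from \cite{Hoff,Li}.

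We allow complex data and coefficients, so that Lipschitz bounds follow from Cauchy's estimates. All products, including $(\cdot,\cdot)$, are extended bilinearly. The notation $f\lesssim g$ means $f\le Cg$, with $C$ independent of the data and of time.

Let $\mathfrak C$ be the ten-dimensional space spanned by the fields
\begin{equation}\label{basis}
e_j,\qquad x,\qquad e_j\times x,\qquad\kappa_j:=2x_jx-|x|^2e_j+\bar c\,e_j\qquad(j=1,2,3),
\end{equation}
where $\bar c=\int\rb|x|^2/(3\int\rb)$. By symmetry and the choice of $\bar c$, this basis is orthogonal in $H$. Let $Y\subset(H^1)^*$ be the space of functionals $\phi\mapsto\int f\cdot\phi+\int\mathsf F:\nabla\phi$ with $f\in L^4$ and $\mathsf F\in W^{1,4}$, endowed with the quotient norm.

\begin{lm}[\cite{Dain,ADN}]\label{lm:korn}
The kernel of $D$ is $\mathfrak C$, and $(\langle Aw,\overline w\rangle+\|w\|_H^2)^{1/2}$ is an equivalent norm on $H^1$. If $w\in H^1$ and $Aw\in Y$, then $w\in X$ and $\|w\|_X\lesssim\|Aw\|_Y+\|w\|_{H^1}$.
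\end{lm}

\begin{proof}
The description of the kernel is classical. It is recalled in \cite{Dain}, where Theorem 1.1 states that $\|w\|_{H^1}\lesssim\|Dw\|_{L^2}+\|w\|_{L^2}$. As $\rb>0$ in $B$ and $H^1\subset L^2$ is compact, the last norm can be replaced by $\|w\|_H$.

The last assertion is the $L^4$ regularity theorem \cite{ADN} for the strongly elliptic system $-\mu\Delta w-\frac\mu3\nabla\dv w=f-\dv\mathsf F$ with $2\mu(Dw)\vec n=\mathsf F\vec n$. To check the complementing condition, take a solution of the homogeneous half-space problem that is a tangential Fourier mode and decays in the normal direction. Integration by parts gives $Dw=0$. So $w$ is a polynomial, and hence zero.
\end{proof}

From now on vector fields in $H^1$ carry the norm of Lemma \ref{lm:korn}. The chain rule gives
\begin{equation}\label{kernel}
D_\xi(\kappa\circ\xi)=0\qquad(\kappa\in\mathfrak C).
\end{equation}
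Let $P_\xi$ be the projection onto $\mathfrak C\circ\xi$ that is orthogonal for $(\cdot,\cdot)$, and let $\zeta_\xi=L_\xi^{-1}(\epsilon\rb)-\tb$. Note that $\zeta_{\id}=0$.

\begin{lm}\label{lm:static}
On a small complex ball about $\id$ in $X$, the following are bounded holomorphic functions of $\xi$:
\begin{gather*}
A_\xi\in\cL(H^1,(H^1)^*)\cap\cL(X,Y),\qquad L_\xi\in\cL(H^1_0,H^{-1})\cap\cL(H^2\cap H^1_0,L^2),\\
C_\xi\in\cL(H,(H^1)^*)\cap\cL(W^{1,4}_0,Y),\qquad G(\xi)\in Y,\qquad P_\xi\in\cL(H,X),\qquad\zeta_\xi\in H^2\cap H^1_0 .
\end{gather*}
\end{lm}

\begin{proof}
The space $W^{1,4}$ is a Banach algebra, and its elements are multipliers of $H^1$. So $(\nabla\xi)^{-1}$ and the powers of $J_\xi$ are convergent power series in $W^{1,4}$. This proves the claims for $A_\xi$, $L_\xi$ and the pressure term of $G$. For $C_\xi$ we also use $\|\rb\zeta\|_{W^{1,4}}\lesssim\|\zeta\|_{W^{1,4}_0}$, which follows from \eqref{profilebounds} and Hardy's inequality.

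The kernel of $g_\xi$ is $|x-x'|^{-2}\,\mathsf q\,(\mathsf q\cdot\mathsf q)^{-3/2}$, where $\mathsf q=(\xi(x)-\xi(x'))/|x-x'|$ is uniformly close to a real unit vector. Hence $g_\xi$ is bounded and holomorphic with values in $L^\infty$. Finally, $L_\xi$ and the Gram matrix of the fields $\kappa\circ\xi$ are invertible at $\xi=\id$, and therefore nearby.
\end{proof}

For a state $z=(\xi-\id,w,\zeta)$, define
\[
|z|=\|\xi-\id\|_X+\|w\|_{H^1}+\|\zeta\|_H,\qquad d(z)=\|(1-P_\xi)w\|_{H^1}+\|\zeta-\zeta_\xi\|_H .
\]
For small $z$ we have $d(z)\lesssim|z|$ and, summing over the basis \eqref{basis},
\begin{equation}\label{split}
|z|\lesssim\|\xi-\id\|_X+\sum_\kappa|(w,\kappa\circ\xi)|+d(z).
\end{equation}

\section{Estimates in the Viscous Time}

\subsection{Energy Estimates}

In this subsection $0<T\le1$, and the constants do not depend on $T$. The one-dimensional Sobolev inequality on $(\sigma/2,\sigma)$ gives
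\begin{equation}\label{emb}
\sigma^{a+1/2}\|f(\sigma)\|_{\mathcal Z}\lesssim[f]_{a,\mathcal Z}+[f_\sigma]_{a+1,\mathcal Z}.
\end{equation}
In particular $\sigma^{1/16}\|w\|_{H^1}\lesssim\|w\|_{\EE_1}$ and $\sigma^{1/2}\|\zeta\|_{H^1}\lesssim\|\zeta\|_{\EE_2}$. Forces are measured in $\FF=\FF_1\times\FF_2$, where
\begin{align*}
\|F\|_{\FF_1}&=[F]_{-\nu,(H^1)^*}+[F_\sigma]_{1-\nu,(H^1)^*}+[F]_{\nu,Y},\\
\|F\|_{\FF_2}&=[F]_{0,H^{-1}}+[F_\sigma]_{1,H^{-1}}+[F]_{1/2,L^2}.
\end{align*}

\begin{lm}\label{lm:linear}
For $w_0\in H^1$, $\zeta_0\in H$ and $F=(F_1,F_2)\in\FF$, the problem
\[
\rb w_\sigma+Aw=F_1,\qquad3K\rb\zeta_\sigma+L\zeta=F_2,\qquad(w,\zeta)(0)=(w_0,\zeta_0)
\]
has a unique solution in $\EE$, and $\|(w,\zeta)\|_\EE\lesssim\|w_0\|_{H^1}+\|\zeta_0\|_H+\|F\|_\FF$.
\end{lm}

\begin{proof}
The embedding $H^1\subset H$ is compact and dense. So $H$ has an orthonormal basis $(\phi_j)$ with $A\phi_j=\lambda_j\rb\phi_j$, $0\le\lambda_j\to\infty$. In this basis the squared norms of $H^1$ and $(H^1)^*$ have the weights $1+\lambda_j$ and $(1+\lambda_j)^{-1}$. The same holds for $L$ on $H^1_0$, up to equivalence of norms.

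Each coefficient solves an equation $u'+\lambda u=f$. Take $a=\nu$ for $w$ and $a=0$ for $\zeta$. Since $\sigma^{-a}\le s^{-a}$ for $s\le\sigma$, Young's inequality gives
\begin{equation}\label{young}
\Bigl[\int_0^\sigma e^{-\lambda(\sigma-s)}f(s)\,ds\Bigr]_{-a}\lesssim(1+\lambda)^{-1}[f]_{-a}.
\end{equation}
Also $[e^{-\lambda\sigma}]_{-\nu}\lesssim1$ and $[e^{-\lambda\sigma}]_0\lesssim(1+\lambda)^{-1/2}$. Therefore
\[
\sup|u|+(1+\lambda)^{1/2}[u]_{-a}+(1+\lambda)^{-1/2}[u']_{-a}\lesssim u_*+(1+\lambda)^{-1/2}[f]_{-a},
\]
where $u_*=(1+\lambda)^{1/2}|u(0)|$ if $a=\nu$, and $u_*=|u(0)|$ if $a=0$. The function $\tilde u=\sigma u'$ solves $\tilde u'+\lambda\tilde u=\sigma f'+u'$, and $\tilde u(0)=0$ by \eqref{emb} applied to $f$. So \eqref{young} yields
\[
(1+\lambda)^{1/2}[u']_{1-a}\lesssim(1+\lambda)^{-1/2}\bigl([f']_{1-a}+[u']_{-a}\bigr).
\]
Moreover $[u']_{1/2-a}^2\le[u']_{-a}[u']_{1-a}$. Summing over the modes proves existence, uniqueness, continuity in $H$, and the bounds for the first four terms of each norm.

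For the fifth terms we use elliptic regularity. We have $\|\zeta\|_{H^2}\lesssim\|F_2\|_{L^2}+\|\zeta_\sigma\|_H$, and by Lemma \ref{lm:korn} and interpolation of $L^4$ between $L^2$ and $L^6$,
\[
\|w\|_X\lesssim\|F_1\|_Y+\|w\|_{H^1}+\|w_\sigma\|_H^{1/4}\|w_\sigma\|_{H^1}^{3/4}.
\]
Since $\frac14(\frac12-\nu)+\frac34(1-\nu)=\nu$, H\"older's inequality finishes the proof.
\end{proof}

Given $\xi_0$ and $(w,\zeta)\in\EE$, put $\xi=\xi_0+\int_0^\sigma c_1w$. Write the last two equations of \eqref{S} as $\rb w_\sigma+Aw=N_1$ and $3K\rb\zeta_\sigma+L\zeta=N_2$. Thus $N_1$ is $(A-A_\xi)w$ plus the right side of the second equation, and
\[
N_2=(L-L_\xi)(\tb+\zeta)-c_1K\rb(\tb+\zeta)\dv_\xi w+2\mu c_3J_\xi\,D_\xi w:D_\xi w .
\]

\begin{lm}\label{lm:nonlinear}
Let $\|c\|_{C^1([0,T];\mathbb C^3)}<\Lambda$. If $\omega:=\|\xi_0-\id\|_X+\|(w,\zeta)\|_\EE$ is small, depending on $\Lambda$, then $N=(N_1,N_2)\in\FF$ is holomorphic in $(\xi_0,w,\zeta,c)$ and
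\[
\|N\|_\FF\le C(\Lambda)\bigl(T^{1/16}\omega+\omega^2\bigr).
\]
\end{lm}

\begin{proof}
Let $\mathbb A(\mathcal Z)$ be the space with norm $\sup\|f\|_{\mathcal Z}+[f_\sigma]_{\nu,\mathcal Z}$. Then $\|\xi-\id\|_{\mathbb A(X)}\lesssim\omega$. By Taylor expansion and Cauchy's estimates, a bounded holomorphic function of $\xi\in X$ induces a bounded holomorphic map between the spaces $\mathbb A$ on a smaller ball. In particular $A_\xi-A$, $L_\xi-L$ and $G(\xi)$ are $O(\omega)$ in the $\mathbb A$-versions of the spaces in Lemma \ref{lm:static}. Multiplication by $c_i$ is bounded on $\FF$. It remains to prove multilinear estimates, which also give the holomorphy.

\emph{Operator differences.} By \eqref{emb},
\[
[(A_\xi)_\sigma w]_{9/16,(H^1)^*}\lesssim\omega\sup\sigma^{1/8}\|w\|_{H^1}\lesssim\omega^2,\qquad
[(L_\xi)_\sigma\zeta]_{1,H^{-1}}\lesssim\omega\sup\sigma^{9/16}\|\zeta\|_{H^1}\lesssim\omega^2 .
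\]
The other contributions to the norms of $(A-A_\xi)w$ and $(L-L_\xi)\zeta$ are $O(\omega^2)$ directly.

\emph{Terms in $\mathbb A$.} The inclusions $\mathbb A(Y)\subset\FF_1$ and $\mathbb A(L^2)\subset\FF_2$ have norm $O(T^{1/16})$. This covers $G(\xi)$ and $(L-L_\xi)\tb$. It also covers the term with $\chi$, because $\|(w,w)\|_{\mathbb A(\mathbb C)}\lesssim\omega^2$.

\emph{The term $C_\xi\zeta$.} Its norm is bounded by a constant times
\[
[\zeta]_{-\nu,H}+[\zeta_\sigma]_{9/16,H}+T^{1/8}\sup\|\zeta\|_H+[\zeta]_{7/16,W^{1,4}}\lesssim T^{1/16}\omega .
\]
Here we used $[\zeta]_{3/8,W^{1,4}}\lesssim[\zeta]_{0,H^1}^{1/4}[\zeta]_{1/2,H^2}^{3/4}$.

\emph{The remaining terms of $N_2$.} By \eqref{emb}, elements of $\mathbb A(W^{1,4})$ are multipliers of $\FF_2$. So it suffices to treat $\rb\tb\nabla w$, $\rb\zeta\nabla w$ and $\nabla w\otimes\nabla w$. The first has norm $O(T^\nu\omega)$. For the others, observe that
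\[
\|\nabla w(\sigma)\|_{L^3}^3\lesssim\int_{\sigma/2}^\sigma\|\nabla w\|_{L^\infty}\|\nabla w\|_{L^2}\bigl(\sigma^{-1}\|\nabla w\|_{L^2}+\|\nabla w_\sigma\|_{L^2}\bigr)\lesssim\sigma^{-(7+1+9)/16}\omega^3,
\]
and $\|\rb\zeta\|_{L^3}\lesssim\|\zeta\|_H^{1/2}\|\zeta\|_{H^1}^{1/2}\lesssim\sigma^{-1/4}\omega$. Hence both $f=\nabla w$ and $f=\rb\zeta$ satisfy
\[
\sup\sigma^\nu\|f\|_{L^3}+\sup\sigma^{1/16}\|f\|_{L^2}+[f_\sigma]_{1-\nu,L^2}\lesssim\omega .
\]
Using $L^3\cdot L^2\subset L^{6/5}\subset H^{-1}$, we obtain
\begin{gather*}
[f\nabla w]_{0,H^{-1}}\lesssim\omega[w]_{-\nu,H^1},\qquad[f\nabla w]_{1/2,L^2}\lesssim\omega[w]_{\nu,X},\\
[(f\nabla w)_\sigma]_{1,H^{-1}}\lesssim\omega\bigl([f_\sigma]_{1-\nu,L^2}+[w_\sigma]_{1-\nu,H^1}\bigr).
\end{gather*}
All three are $O(\omega^2)$.
\end{proof}

\subsection{One Time Step}

\begin{lm}\label{lm:step}
Given $\Lambda$, there are $T_0,r_0>0$, and for each $T\le T_0$ there are $r_1>0$ and $q\in(0,1)$, with the following properties. Let $\|c\|_{C^1([0,T];\mathbb C^3)}<\Lambda$ and put $h=\|c_1\|_{C^1}+\|c_2\|_{C^1}$. For every complex datum $z_0=(\xi_0-\id,w_0,\zeta_0)$ with $|z_0|<r_1$, system \eqref{S} has a solution on $[0,T]$. It is holomorphic in $(z_0,c)$, it is real when these are real, and
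\begin{gather}
\|(w,\zeta)\|_\EE\le C|z_0|,\qquad\sup\|\xi-\xi_0\|_X\le Ch|z_0|,\label{st1}\\
\|(w-P_{\xi_0}w_0,\ \zeta-\zeta_{\xi_0})\|_\EE\le C\bigl(d(z_0)+h|z_0|\bigr),\label{st2}\\
d(z(T))\le q\,d(z_0)+Ch|z_0|,\label{st3}
\end{gather}
with $C=C(\Lambda,T)$. Two solutions in $\EE$ with the same data coincide as long as one of them satisfies $\|\xi-\id\|_X+\|w\|_H+\|\zeta\|_H<r_0$.
\end{lm}

\begin{proof}
Let $\mathcal S:\FF\to\EE$ be the solution operator of Lemma \ref{lm:linear} with zero data. By Lemma \ref{lm:nonlinear} we can choose $r_0,T_0$ so that $\|\mathcal SN\|_\EE\le\omega/8$ for $\omega\le3r_0$ and $T\le T_0$. If $\|\xi_0-\id\|_X\le r_0$, Cauchy's estimate shows that $\mathcal SN$ has Lipschitz constant at most $1/2$ on the ball of radius $r_0$ in $\EE$. The contraction principle gives the solution, its holomorphic dependence, and \eqref{st1}.

The $\EE$-norm of any solution over $(0,T')$ tends to $\|w_0\|_H+\|\zeta_0\|_H$ as $T'\to0$. So the same Lipschitz bound gives uniqueness for a short time. This argument can be restarted at any later time, since $w$ is continuous in $H^1$ for $\sigma>0$.

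By \eqref{st1} and Schwarz's lemma in $(c_1,c_2)$, replacing $c_1$ and $c_2$ by zero changes the solution by $O(h|z_0|)$. It therefore suffices to prove \eqref{st2} and \eqref{st3} for $c_1=c_2=0$. In that case $\xi\equiv\xi_0$. By \eqref{kernel}, the state $\hat z_0=(\xi_0-\id,P_{\xi_0}w_0,\zeta_{\xi_0})$ is stationary, and $|z_0-\hat z_0|=d(z_0)$. After reducing $r_1$, \eqref{st2} follows from the Lipschitz dependence on the data.

Finally, consider
\[
\Psi(z_0)=\bigl((1-P_{\xi_0})w(T),\ \zeta(T)-\zeta_{\xi_0}\bigr)\in H^1\times H .
\]
Its derivative in $(w_0,\zeta_0)$ at $z_0=0$ is the time-$T$ map of Lemma \ref{lm:linear} with $F=0$ and with the zero modes of $A$ removed. This operator does not depend on $c_3$, and it has norm $q_0<1$. By Cauchy's estimate, the derivative at a small $z$ has norm at most $q_0+C|z|$. Since $\Psi(\hat z_0)=0$, integration along the segment from $\hat z_0$ to $z_0$ gives \eqref{st3} with $q=(1+q_0)/2$.
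\end{proof}

\subsection{Iteration}

We now study \eqref{S} with the coefficients \eqref{c} for a prescribed function $\alpha(\sigma)$, whether or not \eqref{choice} holds. Call $\alpha\in C^1([0,\infty))$, with values in the right half-plane, {\bf admissible} with constant $\Lambda_0$ if
\[
|\alpha|^{-1}\le\Lambda_0,\qquad|\alpha_\sigma/\alpha|\le\Lambda_0,\qquad\int_0^\infty\max\{0,-\partial_\sigma\log|\alpha|\}\,d\sigma\le\Lambda_0 .
\]
Then $|\alpha(\sigma)|\lesssim|\alpha(\sigma')|$ for $\sigma\le\sigma'$. On an interval $[\sigma',\sigma'+T]$ with $T\le1$, put $a=\alpha(\sigma')$. The triple $(\xi,a^{-1/2}w,\zeta)$ solves \eqref{S} with the coefficients
\begin{equation}\label{rescaled}
\bigl(a^{1/2}\alpha^{-3},\ a^{-1/2}\alpha^{-2},\ a\alpha^{-1}\bigr).
\end{equation}
Their $C^1$ norms are less than some $\Lambda(\Lambda_0)$, and the first two are $O(|a|^{-5/2})$. Fix any $T\le T_0(\Lambda)$. From now on we use the notation
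\begin{gather*}
y=\alpha^{-1/2}w,\qquad v=(1-P_\xi)y,\qquad z=(\xi-\id,y,\zeta),\\
\sigma_n=nT,\quad I_n=[\sigma_n,\sigma_{n+1}],\quad Z_n=|z(\sigma_n)|,\quad d_n=d(z(\sigma_n)),\quad h_n=|\alpha(\sigma_n)|^{-5/2}.
\end{gather*}
In the next two lemmas the constants depend on $\alpha$ only through $\Lambda_0$ and $T$.

\begin{lm}\label{lm:iter}
There is $r_2>0$ such that, if $Z_k<r_2$ for all $k<n$, then the solution exists in $\EE$ on $[0,\sigma_n]$, is unique, and satisfies for $k<n$
\begin{gather}
\sup_{I_k}\bigl(\|\xi-\id\|_X+\|y\|_H+\|\zeta\|_H\bigr)+\int_{I_k}\|y\|_X\,d\sigma+Z_{k+1}\lesssim Z_k,\label{it1}\\
\sup_{I_k}\|v\|_H+\int_{I_k}\|v\|_X\,d\sigma\lesssim d_k+h_kZ_k,\label{it2}\\
\sup_{I_{k+1}}\bigl(\|v\|_{H^1}+\|\zeta-\zeta_\xi\|_{H^1}\bigr)\lesssim d_k+h_kZ_k\qquad(k+2\le n),\label{it3}\\
d_n\lesssim q^nZ_0+\sum_{k<n}q^{n-k}h_kZ_k .\label{it4}
\end{gather}
Moreover, for every $\kappa\in\mathfrak C$,
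\begin{equation}\label{moment}
\frac d{d\sigma}(w,\kappa\circ\xi)=\alpha^{-2}\Bigl\{\langle G(\xi)+C_\xi\zeta,\kappa\circ\xi\rangle+\bigl(y,(\nabla\kappa\circ\xi)y\bigr)-\chi\cR\,(\xi,\kappa\circ\xi)\Bigr\}.
\end{equation}
\end{lm}

\begin{proof}
Apply Lemma \ref{lm:step} on each $I_k$ with the coefficients \eqref{rescaled}. Then \eqref{it1} follows from \eqref{st1} and \eqref{emb}. By \eqref{emb} we also have $|z(\sigma_k+s)|\lesssim Z_k$ for $s\in[T/2,T]$, so a new step can be started at any such time. Overlapping steps agree by uniqueness. Hence the glued solution has no loss of regularity at the points $\sigma_k>0$.

During a step, $P_\xi$ and $\zeta_\xi$ change by $O(h_kZ_k)$. So \eqref{st2} gives \eqref{it2}. Together with \eqref{emb}, it also bounds $\|v\|_{H^1}+\|\zeta-\zeta_\xi\|_{H^1}$ at $\sigma_k+s$ by $C(d_k+h_kZ_k)$ for $s\in[T/2,T]$. Two consecutive steps of length $s$ give \eqref{it3}. By \eqref{st3},
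\[
d_{k+1}\le\max\bigl\{1,|\alpha(\sigma_k)/\alpha(\sigma_{k+1})|^{1/2}\bigr\}\,(q\,d_k+Ch_kZ_k).
\]
The product of all the prefactors is at most $e^{\Lambda_0/2}$, and \eqref{it4} follows. To obtain \eqref{moment}, test the second equation of \eqref{S} with $\kappa\circ\xi$; the viscous term vanishes by \eqref{kernel}.
\end{proof}

\begin{lm}\label{lm:integrable}
Let $\chi=0$, let $\alpha$ be admissible, and suppose that $\int_0^\infty|\alpha|^{-5/2}d\sigma\le\Lambda_0$. If $Z_0$ is small, then the solution is global, $Z_n\lesssim Z_0$ for all $n$, and $\xi$ converges in $X$ as $\sigma\to\infty$.
\end{lm}

\begin{proof}
Suppose that $Z_k<r_2$ for $k<n$. Since $\xi_\sigma=\alpha^{-5/2}y$, \eqref{it1} gives $\int_{I_k}\|\xi_\sigma\|_X\lesssim h_kZ_k$. By \eqref{moment}, $(w,\kappa\circ\xi)$ changes over $I_k$ by
\[
O\bigl(|\alpha(\sigma_k)|^{1/2}h_kZ_k\bigr)=O\bigl(|\alpha(\sigma_n)|^{1/2}h_kZ_k\bigr).
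\]
Inserting these bounds and \eqref{it4} into \eqref{split}, we get $Z_n\lesssim Z_0+\sum_{k<n}h_kZ_k$. As $\sum h_k\lesssim1$, the discrete Gr\"onwall inequality gives $Z_n\le CZ_0$. This closes the induction when $CZ_0<r_2$. It also shows that $\xi_\sigma\in L^1(0,\infty;X)$.
\end{proof}

\section{The Self-similarly Expanding Homogeneous Solution of the Isentropic Model}

In this section $\delta=-b^2/2<0$. We first find the restoring force on the special conformal modes. We then control the shape $\xi$ for a prescribed $\alpha$, and finally solve \eqref{choice} for $\alpha$.

\subsection{The Special Conformal Modes}

The quadratic form below is the one analyzed in \cite{HJL}. The idea of using $W'$ in the first spherical harmonic also comes from that work. We include a proof of the case we need.

\begin{lm}\label{lm:Q}
There is $Q>0$ such that $\langle G'(\id)\kappa_i,\kappa_j\rangle=-Q\delta_{ij}$.
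\end{lm}

\begin{proof}
By reflections and rotations, it suffices to show that $Q:=-\langle G'(\id)\kappa_1,\kappa_1\rangle$ is positive. Write $r=|x|$.

\emph{Step 1: $W'<0$ on $(0,R_0)$.} Let $\Phi(s)=s^4/16+3\delta s/4$. By \eqref{LE}, $\frac12W'^2+\Phi(W)$ is nonincreasing in $r$, and it is nonnegative at $R_0$. So $\Phi(W)\ge0$ at any critical point of $W$ in $[0,R_0)$. Since $\Phi$ is strictly convex and $\Phi(0)=0$, we have $\Phi'(W)>0$ there, and hence $W''<0$. Thus $W'<0$ for small $r>0$, and $W'$ cannot have a first zero in $(0,R_0)$.

\emph{Step 2: a formula for $Q$.} For real $\xi$ we have $G(\xi)=-\rb\nabla_\xi\Pi(\xi)$, where
\[
\Pi(\xi)=4WJ_\xi^{-1/3}-\frac1{4\pi}\int\frac{\rb(x')\,dx'}{|\xi(x)-\xi(x')|}+\frac\delta2|\xi|^2 .
\]
By \eqref{profile}, $\Pi(\id)$ is constant. Put $V=\frac34W^2$ and
\[
\varrho=\dv(\rb\kappa_1)=(r^2+\bar c)^{-2}\bigl((r^2+\bar c)^3\rb\bigr)'\,\frac{x_1}r .
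\]
Then $|\varrho|\lesssim V$, and $\varrho\not\equiv0$ because $\rb(0)>0=\rb(R_0)$. Let $\varphi=\Delta^{-1}\varrho\in C^1(\mathbb R^3)$ be its Newtonian potential. Using \eqref{profile} again,
\[
\Pi'(\id)\kappa_1=-\tfrac43W\dv\kappa_1+\kappa_1\cdot(\nabla\bar\psi+\delta x)-\varphi=-\varrho/V-\varphi .
\]
Integration by parts gives $Q=\int(\varrho^2/V+\varrho\varphi)$.

\emph{Step 3: positivity.} The potential has the form $\varphi=S(r)x_1/r$. Outside $B$ it is a dipole field with moment $\int\varrho x_1=-(\kappa_1,e_1)=0$. Hence $S(R_0)=S'(R_0)=0$, and $\int\varrho\varphi=-\int|\nabla\varphi|^2$. It follows that
\[
Q=\int\frac{(\varrho+V\varphi)^2}V\,dx+\frac{4\pi}3\int_0^{R_0}\Bigl(S'^2+\frac2{r^2}S^2-VS^2\Bigr)r^2\,dr .
\]
By Step 1 and the derivative of \eqref{LE}, $S_0=-W'$ is a positive solution on $(0,R_0)$ of
\begin{equation}\label{SL}
S''+\frac2rS'-\frac2{r^2}S+VS=0 .
\end{equation}
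For $S\in C_c^\infty(0,R_0)$ the radial integral therefore equals $\int S_0^2((S/S_0)')^2r^2dr\ge0$. By density it is nonnegative on $H^1_0(0,R_0)$, which contains our $S$. So $Q\ge0$.

If $Q=0$, then $\Delta\varphi+V\varphi=0$. Thus $S$ solves \eqref{SL} with zero Cauchy data at $R_0$. This forces $\varrho\equiv0$, a contradiction.
\end{proof}

\subsection{Stability of the Shape}

For a bounded continuous function $\gamma:[0,\infty)\to\mathbb C$ with $\|\gamma\|:=\sup|\gamma|\le b/2$, define
\begin{equation}\label{alphagamma}
\beta=b+\gamma,\qquad\alpha^{5/2}=a_0^{5/2}+\frac52\int_0^\sigma\beta\,d\sigma',\qquad h=\alpha^{-5/2},\qquad\bar h=\bigl(a_0^{5/2}+\tfrac52b\sigma\bigr)^{-1}.
\end{equation}
Then $\alpha_\sigma/\alpha=h\beta$ and $|h/\bar h-1|\le2\|\gamma\|/b$. Both $\beta$ and $h$ lie in the sector $|\arg|\le\pi/6$, so $|\alpha|$ increases. Hence $\alpha$ is admissible, uniformly in $\gamma$. We fix a step length $T\le\min\{T_0,a_0^{5/2}/(3b)\}$. Then $h_n\simeq(1+n)^{-1}$.

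\begin{lm}\label{lm:shape}
There is $\omega_0\in(0,b/2)$ with the following property. Let $\|\gamma\|<\omega_0$ and $\chi=1$. Let the complex data satisfy
\begin{equation}\label{constraints}
(\xi,e_j)=(w,e_j)=(w,\xi)=0\qquad(j=1,2,3),
\end{equation}
and let $Z_0$ be small. Then the solution of \eqref{S}--\eqref{c} is global and $Z_n\lesssim Z_0$, uniformly in $\gamma$. As $\sigma\to\infty$, $\xi$ converges in $X$ and $\|y\|_H\to0$.
\end{lm}

\begin{proof}
Suppose that $Z_k<\omega_1\le r_2$ for $k<n$, where $\omega_1$ is chosen below, and work on $[0,\sigma_n]$.

\emph{Conserved moments.} The antisymmetry of the kernel of $g_\xi$ gives $\langle G(\xi),e_j\rangle=-\delta(\xi,e_j)$ and $\langle G(\xi),e_j\times\xi\rangle=0$. By \eqref{moment}, the pair $(\xi,e_j),(w,e_j)$ therefore solves a homogeneous linear system, and $(w,e_j\times\xi)$ is constant. By \eqref{moment} with $\kappa=x$ and the definition of $\cR$, $(w,\xi)$ is constant too. So \eqref{constraints} persists, and $\ell_j:=(y,e_j\times\xi)$ satisfies
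\begin{equation}\label{ell}
|\ell|\lesssim Z_0|\alpha|^{-1/2}\lesssim Z_0\bar h^{1/5}.
\end{equation}
Put $m_j=(y,\kappa_j\circ\xi)$ and $n_0=(\kappa_1,\kappa_1)$. Since the basis \eqref{basis} is orthogonal,
\begin{equation}\label{ydec}
\Bigl\|y-n_0^{-1}\sum_jm_j\kappa_j\Bigr\|_X\lesssim\omega_1|m|+|\ell|+\|v\|_X .
\end{equation}

\emph{The oscillator.} Define the holomorphic functions
\[
f_j(\xi)=\langle G(\xi),\kappa_j\circ\xi\rangle-\langle G(\xi),\xi\rangle\frac{(\xi,\kappa_j\circ\xi)}{(\xi,\xi)} .
\]
They vanish at $\id$. Since $(x,\kappa_j)=0$, Lemma \ref{lm:Q} gives $f_j'(\id)\kappa_i=-Q\delta_{ij}$. From \eqref{moment} and $\xi_\sigma=hy$ we get
\[
m_\sigma=h\bigl(-\tfrac12\beta m+f+O(\|y\|_H^2)\bigr),\qquad f_\sigma=hf'(\xi)y .
\]
By \eqref{ydec}, the vector $\mathbf p=(m,f)\in\mathbb C^6$ satisfies
\[
|\mathbf p_\sigma-\bar h\mathsf M\mathbf p|\lesssim\bar h\bigl((\omega_0+\omega_1)|\mathbf p|+|\ell|+\|v\|_X\bigr),\qquad
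\mathsf M=\begin{pmatrix}-\frac b2\mathbb I_3&\mathbb I_3\\-\frac Q{n_0}\mathbb I_3&0\end{pmatrix}.
\]
As $b,Q>0$, the eigenvalues of $\mathsf M$ have negative real parts. Choose a Hermitian norm on $\mathbb C^6$ for which $\operatorname{Re}\langle\mathsf M\mathbf p,\mathbf p\rangle\le-2c_*|\mathbf p|^2$ with $c_*>0$. For small $\omega_0$ and $\omega_1$ we obtain, almost everywhere,
\begin{equation}\label{pineq}
|\mathbf p|_\sigma+c_*\bar h|\mathbf p|\le C\bar h\bigl(|\ell|+\|v\|_X\bigr).
\end{equation}

\emph{Closing the estimates.} By \eqref{ell}, \eqref{it2} and \eqref{it4},
\[
\int_0^{\sigma_n}\bar h\bigl(|\ell|+\|v\|_X\bigr)\,d\sigma\lesssim Z_0+\sum_{k<n}h_k(d_k+h_kZ_k)\lesssim Z_0+\sum_{k<n}h_k^2Z_k .
\]
Integrating \eqref{pineq} and using \eqref{ydec}, we find
\begin{equation}\label{length}
|\mathbf p(\sigma_n)|+\int_0^{\sigma_n}\|\xi_\sigma\|_X\,d\sigma\lesssim Z_0+\sum_{k<n}h_k^2Z_k .
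\end{equation}
Now \eqref{split} and \eqref{it4} give $Z_n\lesssim Z_0+\sum_{k<n}(h_k+q^{n-k})h_kZ_k$. Since $\sum h_k^2<\infty$, the Cauchy--Schwarz inequality yields
\[
Z_n^2\lesssim Z_0^2+\sum_{k<n}h_k^2Z_k^2 .
\]
By Gr\"onwall's inequality $Z_n\le CZ_0$, which closes the induction if $CZ_0<\omega_1$.

By \eqref{length}, $\xi$ converges. The right side of \eqref{pineq} is integrable and $\int_0^\infty\bar h=\infty$, so $\mathbf p\to0$. Also $\ell\to0$, and $\|v\|_H\to0$ by \eqref{it2} and \eqref{it4}. Hence $\|y\|_H\to0$.
\end{proof}

\subsection{The Escape Velocity}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $\eta_t=\alpha'\xi+\alpha^{-1/2}y$. So, when $\alpha(0)=a_0$ and $\alpha'(0)=a_1$, the data \eqref{data} correspond to $z(0)=(\xi_0-\id,a_0^{1/2}v_0)$. This state satisfies \eqref{constraints}, does not depend on $a_1$, and has $Z_0\simeq\cE_0$.

\emph{Step 1: reduction to a scalar equation.} For real $\gamma$, define $t$ by $dt=d\sigma/\alpha$. Then \eqref{alphagamma} gives $\beta=\alpha^{1/2}\alpha'$ and, if $\gamma\in C^1$, $\alpha^2\alpha''=\beta_\sigma/h-\beta^2/2$. Let $\cR$ be evaluated on the solution from Lemma \ref{lm:shape}. Then \eqref{choice} with $\chi=1$ becomes
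\begin{equation}\label{gamma}
\gamma_\sigma=\bar h\bigl(b\gamma+\cN[\gamma]\bigr),\qquad\cN[\gamma]:=\frac h{\bar h}\Bigl(b\gamma+\frac{\gamma^2}2+\cR\Bigr)-b\gamma .
\end{equation}
If $\gamma(0)=a_0^{1/2}a_1-b$, then $\eta=\alpha\xi$ is a strong solution with the data \eqref{data} for as long as \eqref{gamma} holds.

By uniqueness, $\cN[\gamma](\sigma)$ depends only on the restriction of $\gamma$ to $[0,\sigma]$. By Lemma \ref{lm:step} it is holomorphic in $\gamma$ and in the data. (To work on an open set of data, first subtract the $\rb$-means of $\xi_0$ and $v_0$, and then the component of $v_0$ along $\xi_0$.) By Lemma \ref{lm:shape} and \eqref{it1}, $\|\cN[\gamma]\|\lesssim\|\gamma\|^2+Z_0$. As this bound is uniform in $\sigma$, the map $\cN$ is holomorphic with values in the bounded continuous functions.

For $\omega<\omega_0/2$, Cauchy's estimate bounds the Lipschitz constant of $\cN$ on $\{\|\gamma\|\le\omega\}$ by $C(\omega+Z_0/\omega)$. We fix $\omega$ small and then take $Z_0$ small. On this ball we then have
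\begin{equation}\label{Lip}
\|\cN[\gamma]\|\le\frac{b\omega}2,\qquad|\cN[\gamma_1](\sigma)-\cN[\gamma_2](\sigma)|\le\frac b2\sup_{[0,\sigma]}|\gamma_1-\gamma_2| .
\end{equation}
For the second bound, continue $\gamma_1$ and $\gamma_2$ as constants beyond $\sigma$. We set $\varepsilon_1=a_0^{-1/2}\omega/2$.

\emph{Step 2: the threshold.} Let $\mathsf e(\sigma)=\exp(b\int_0^\sigma\bar h)$, so that $\int_\sigma^\infty\bar h/\mathsf e=1/(b\,\mathsf e(\sigma))$. By \eqref{Lip}, the map
\[
\gamma\mapsto-\mathsf e(\sigma)\int_\sigma^\infty\frac{\bar h}{\mathsf e}\,\cN[\gamma]\,d\sigma'
\]
is a contraction of $\{\|\gamma\|\le\omega\}$. Its fixed point $\gamma^\sharp$ solves \eqref{gamma}, is holomorphic in the data, and is real for real data. It satisfies $\|\gamma^\sharp\|\le2\|\cN[0]\|/b\lesssim Z_0$, so we may assume $\|\gamma^\sharp\|<\omega/4$. Define
\[
a_1^\sharp=a_0^{-1/2}\bigl(b+\gamma^\sharp(0)\bigr).
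\]

Let $a_1=a_1^\sharp$. Since $\alpha\simeq(1+\sigma)^{2/5}$, the solution is global in $t$. By Lemma \ref{lm:shape}, $\cR$ has a limit $\cR_\infty=O(Z_0)$. Let $\gamma_\infty$ be the small root of $b\gamma+\gamma^2/2+\cR_\infty=0$. Then
\[
(\gamma^\sharp-\gamma_\infty)_\sigma=h\Bigl\{\Bigl(b+\frac{\gamma^\sharp+\gamma_\infty}2\Bigr)(\gamma^\sharp-\gamma_\infty)+o(1)\Bigr\}.
\]
The coefficient in parentheses exceeds $b/2$, and $\int_0^\infty h=\infty$. If $|\gamma^\sharp-\gamma_\infty|$ exceeded a fixed positive number at arbitrarily late times, it would grow without bound. Hence $\gamma^\sharp\to\gamma_\infty$.

Now $\alpha^{3/2}=a_0^{3/2}+\frac32\int_0^t\beta\,dt'$. So $\alpha/\alpha_*=1+O(Z_0)$, and this ratio converges. Finally,
\begin{equation}\label{energy}
E=\alpha^{-1}\Bigl\{\tfrac12\|\beta\xi+y\|_H^2+U(\xi)\Bigr\},\qquad
U(\xi):=3\int\bar pJ_\xi^{-1/3}-\frac1{8\pi}\iint\frac{\rb(x)\rb(x')}{|\xi(x)-\xi(x')|},
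\end{equation}
so $E\to0$. This proves case 1.

\emph{Step 3: leaving the threshold.} Let $a_1\ne a_1^\sharp$; note that $|\gamma(0)|<\omega/2$. In \eqref{gamma}, replace the argument of $\cN$ by its truncation to $[-\omega,\omega]$. By \eqref{Lip} and Picard iteration, the modified equation has a global real solution $\gamma$. Let $\Gamma=\pm(\gamma-\gamma^\sharp)$, with the sign of $a_1-a_1^\sharp$. Then
\[
\Gamma(0)>0,\qquad\Gamma_\sigma\ge\bar h\Bigl(b\Gamma-\frac b2\sup_{[0,\sigma]}|\Gamma|\Bigr).
\]
By continuity, $\Gamma$ is increasing and $\Gamma_\sigma\ge\frac b2\bar h\Gamma$ for all $\sigma$. So $\Gamma\to\infty$.

Let $n$ be the first index with $|\gamma(\sigma_n)|\ge\omega/2$. While $|\gamma|\le\omega$, we have $T|\gamma_\sigma|\le\frac32Ta_0^{-5/2}b\omega\le\omega/2$. Hence $|\gamma|\le\omega$ on $[0,\sigma_n]$, and the truncation is inactive there. We have obtained a strong solution up to the time $\sigma_n$, at which
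\[
Z_n\lesssim Z_0,\qquad\alpha\ge a_0,\qquad\omega/2\le\pm(\beta-b)\le\omega .
\]

\emph{Step 4: continuation.} From this time on we take $\chi=0$. That is, we continue $\alpha$ as the solution of $\alpha^2\alpha''=\delta$ with the same value and derivative. This does not change the state $z(\sigma_n)$. The function $\beta=\alpha^{1/2}\alpha'$ now satisfies
\begin{equation}\label{betaeq}
\beta_\sigma=\tfrac12\alpha^{-5/2}(\beta^2-b^2).
\end{equation}

Suppose that $a_1>a_1^\sharp$. Then $\alpha$ is increasing and linearly expanding, and $\alpha_\sigma/\alpha=\alpha'/\alpha^2$ is decreasing. By \eqref{betaeq},
\[
\int_{\sigma_n}^\infty\alpha^{-5/2}\,d\sigma\le\int_{b+\omega/2}^\infty\frac{2\,d\beta}{\beta^2-b^2}.
\]
So Lemma \ref{lm:integrable} applies from $\sigma_n$, with constants independent of $n$ and of the data. This proves case 2.

Suppose that $a_1<a_1^\sharp$, and let $\beta_0=\beta(\sigma_n)\in[b-\omega,b-\omega/2]$. Then $\alpha$ rises to a maximum and returns to the value $\alpha(\sigma_n)$ at a finite time $\sigma^\dagger$, at which $\beta=-\beta_0$. On $[\sigma_n,\sigma^\dagger]$ we have
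\[
\alpha\ge a_0,\qquad|\alpha_\sigma/\alpha|\le b\alpha^{-5/2},\qquad\int_{\sigma_n}^{\sigma^\dagger}\alpha^{-5/2}\,d\sigma\le\int_{|\beta|\le b-\omega/2}\frac{2\,d\beta}{b^2-\beta^2}.
\]
Extend $\alpha$ past $\sigma^\dagger$ by letting $\alpha_\sigma/\alpha$ move linearly to $1$ in unit time and stay there. Lemma \ref{lm:integrable} applies to the extension with uniform constants, and it gives a strong solution of \eqref{lag} up to $\sigma^\dagger$.

We have $\langle G(\xi),\phi\rangle=-U'(\xi)\phi-\delta(\xi,\phi)$, and $U$ is homogeneous of degree $-1$. Hence $G(\id)=0$ implies $U(\id)=\delta\|x\|_H^2$. At $\sigma^\dagger$ we therefore get, using \eqref{energy},
\[
\alpha E=\tfrac12(\beta_0^2-b^2)\|x\|_H^2+O(Z_0),\qquad\alpha^{-1/2}(\eta,\eta_t)=-\beta_0\|x\|_H^2+O(Z_0).
\]
Both quantities are negative for small $\varepsilon_0$. This proves case 3.

It remains to check uniqueness. At any time, use \eqref{variables} with the solution of $\alpha^2\alpha''=\delta$ that matches the current values of $\alpha$ and $\alpha'$. Every strong solution then solves \eqref{S} with $\chi=0$, and Lemma \ref{lm:step} gives local uniqueness. Starting such a step shortly before $\sigma_n$ also shows that the pieces from Steps 3 and 4 form one strong solution.
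\end{proof}

\begin{rmk}
Testing \eqref{lag} with $\eta_t$ gives $\frac{dE}{dt}=-2\mu\int_{\Omega(t)}|D\vec u|^2$. So on the threshold the initial energy equals the total dissipation. It is strictly positive unless $D\vec u$ vanishes initially, because zero dissipation forces $w=P_\xi w$, and this identity passes to $t=0$ by continuity in $H$. Varying $a_1$ slightly, we see that all three cases of Theorem \ref{thm1} occur for arbitrarily small perturbations with positive energy. For the inviscid star, by contrast, the stable perturbations in \cite{HJ,HJL} have zero energy.
\end{rmk}

\section{The Linearly Expanding Homogeneous Solutions of the Two Models}

\begin{proof}[Proof of Theorems \ref{thm2} and \ref{thm3}]
Take $\chi=0$, and let $\alpha$ be the given solution of \eqref{alpha}. Then $\alpha'$ is bounded, $\alpha$ is eventually increasing, and $\alpha\simeq1+t\simeq(1+\sigma)^{1/2}$. Thus $\alpha$ is admissible, and
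\[
\int_0^\infty\alpha^{-5/2}\,d\sigma=\int_0^\infty\alpha^{-3/2}\,dt<\infty .
\]
Choose $T\le\min\{T_0,\sigma|_{t=1}\}$. Since $Z_0\lesssim\cE_0$, Lemmas \ref{lm:iter} and \ref{lm:integrable} give a unique global strong solution with $Z_n\lesssim\cE_0$. The uniform bounds in both theorems follow from \eqref{it1}.

Next we prove the rates. As $h_n\simeq(1+n)^{-5/4}$, \eqref{it4} gives $d_n\lesssim h_n\cE_0$. By \eqref{it3},
\begin{equation}\label{vdecay}
\|v\|_{H^1}+\|\zeta-\zeta_\xi\|_{H^1}\lesssim\alpha^{-5/2}\cE_0\qquad(t\ge1).
\end{equation}
By \eqref{kernel}, $(D\vec u)\circ\eta=\alpha^{-3/2}D_\xi v$. This proves the second bound in \eqref{rates}. Integrating \eqref{moment} gives
\[
\|P_\xi w\|_X\lesssim\cE_0\Bigl(1+\int_0^\sigma\alpha^{-2}\,d\sigma'\Bigr)\lesssim\cE_0\log(2+\sigma).
\]
We have $\xi_\sigma=\alpha^{-3}P_\xi w+\alpha^{-5/2}v$. Hence, by \eqref{it2}, for $\sigma\in I_n$,
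\[
\|\xi(\sigma)-\xi_\infty\|_X\lesssim\cE_0\sum_{k\ge n}\Bigl(\frac{\log(2+k)}{(1+k)^{3/2}}+h_k^2\Bigr)\lesssim\cE_0\frac{\log(2+t)}{1+t}.
\]
Since $\eta_t=\alpha'\xi+\alpha^{-1}P_\xi w+\alpha^{-1/2}v$, the first bound in \eqref{rates} follows.

In the thermodynamic model, $\theta_\infty\circ\xi_\infty=\tb+\zeta_{\xi_\infty}$. The rate for the temperature then follows from \eqref{vdecay} and the Lipschitz continuity of $\xi\mapsto\zeta_\xi$. Finally, test the last equation of \eqref{S} with $\Theta=\min\{\tb+\zeta,0\}\in H^1_0$. Both heat sources are nonnegative, so
\[
\frac d{d\sigma}\|\Theta\|_H^2\lesssim\|\dv_\xi w\|_{L^\infty}\|\Theta\|_H^2 .
\]
The coefficient is integrable on bounded intervals because $\EE_1\subset L^1(0,T;X)$. Hence $\theta_0\ge0$ implies $\theta\ge0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S.~Agmon, A.~Douglis and L.~Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions II, \emph{Comm. Pure Appl. Math.} 17 (1964), 35--92.

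\bibitem{Cao} H.~Cao, Nonlinear stability of linearly expanding Goldreich--Weber solutions for the Navier--Stokes--Poisson system with degenerate viscosity under radial perturbations, arXiv:2607.28960.

\bibitem{Dain} S.~Dain, Generalized Korn's inequality and conformal Killing vectors, \emph{Calc. Var. Partial Differential Equations} 25 (2006); arXiv:gr-qc/0505022.

\bibitem{FL} C.-C.~Fu and S.-S.~Lin, On the critical mass of the collapse of a gaseous star in spherically symmetric and isentropic motion, \emph{Japan J. Indust. Appl. Math.} 15 (1998).

\bibitem{GW} P.~Goldreich and S.~Weber, Homologously collapsing stellar cores, \emph{Astrophys. J.} 238 (1980).

\bibitem{GWW} G.~Gui, C.~Wang and Y.~Wang, Local well-posedness of the vacuum free boundary of 3-D compressible Navier--Stokes equations, \emph{Calc. Var. Partial Differential Equations} 58 (2019).

\bibitem{HJ} M.~Had\v zi\'c and J.~Jang, Nonlinear stability of expanding star solutions of the radially symmetric mass-critical Euler--Poisson system, \emph{Comm. Pure Appl. Math.} 71 (2018); arXiv:1605.08083.

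\bibitem{HJL} M.~Had\v zi\'c, J.~Jang and K.~M.~Lam, Nonradial stability of expanding Goldreich--Weber stars, arXiv:2212.11420.

\bibitem{Hoff} D.~Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, \emph{J. Differential Equations} 120 (1995).

\bibitem{HXY} S.~Hu, Z.~Xin and Y.~Yuan, Expanding solutions to the compressible Navier--Stokes equations with degenerate viscosities in spherical symmetry: global existence and inviscid limit, arXiv:2608.25394.

\bibitem{Li} J.~Li, Local existence and uniqueness of strong solutions to the Navier--Stokes equations with nonnegative density, \emph{J. Differential Equations} 263 (2017).

\bibitem{LiuModel} X.~Liu, A model of radiational gaseous stars, arXiv:1612.07936.

\bibitem{Liu} X.~Liu, On the expanding configurations of viscous radiation gaseous stars: isentropic and thermodynamic models, arXiv:1710.06527.

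\bibitem{LY} X.~Liu and Y.~Yuan, Local existence and uniqueness of strong solutions to the free boundary problem of the full compressible Navier--Stokes equations in 3D, arXiv:1802.00127.

\bibitem{LXZ} T.~Luo, Z.~Xin and H.~Zeng, On nonlinear asymptotic stability of the Lane--Emden solutions for the viscous gaseous star problem, arXiv:1506.03906.

\bibitem{McG} R.~McGehee, Triple collision in the collinear three-body problem, \emph{Invent. Math.} 27 (1974).

\end{thebibliography}

\end{document}
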